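\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Pay}{\textnormal{\textsc{Pay}}}
\newcommand{\Query}{\textnormal{\textsc{Query}}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Dynamic $O(\text{arboricity})$ coloring by paying in advance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Grunau [STOC'24] showed that an implicit $O(\alpha)$-coloring of a dynamic graph of arboricity $\alpha$ can be maintained in $\poly(\log n)$ worst-case update and query times, against an oblivious adversary. The heart of their proof is a tail bound for a branching process with dependent coin tosses. We give a simpler proof, in which that process is replaced by a deterministic four-line procedure and the tail bound by a sum of three terms. Randomness remains only in the standard reduction to logarithmic outdegree. Omitting that reduction gives a deterministic implicit $O(\alpha)$-coloring with $\poly(\log n)$ worst-case update time and $\poly(\alpha\log n)$ worst-case query time.
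\end{abstract}

\section{Introduction}
We revisit the problem of coloring a dynamic graph with a number of colors linear in its arboricity, and give a short proof that polylogarithmic worst-case time per operation suffices. We begin with the model and the known results, and then state what we prove.

\subsection{Background: Arboricity and Implicit Coloring}
\paragraph{Arboricity} The arboricity $\alpha$ of a graph is the least number of forests that cover its edges; we set $\alpha=1$ if there are no edges. A palette of $2\alpha$ colors always suffices for a proper vertex coloring, and cliques show that it may be needed.

\paragraph{Dynamic and Implicit Coloring} We consider a simple graph on a fixed set of $n\geq 2$ vertices. It starts with no edges, and each \emph{update} inserts or deletes one edge. Storing all colors explicitly is too expensive: even on forests, a constant-size palette forces $n^{\Omega(1)}$ recolorings per update~\cite{Barba19}. An \emph{implicit} coloring algorithm reports the color of a vertex only when that vertex is \emph{queried}. All answers given between two consecutive updates must agree with one proper coloring of the current graph, and the size of the palette is measured against the current value of $\alpha$. As in~\cite{GG24}, a query may modify the data structure. An \emph{oblivious} adversary chooses its operations independently of the algorithm's random bits.

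\subsection{State of the Art}
\paragraph{Colorings from Orientations} Henzinger, Neumann, and Wiese~\cite{HNW20} obtained an implicit $2^{O(\alpha)}$-coloring from a dynamic orientation of small outdegree. Christiansen, Nowicki, and Rotenberg~\cite{CNR23} reduced the palette to $O(\alpha^2)$ deterministically, with $\poly(\alpha\log n)$ worst-case time. With randomization and $\poly(\log n)$ time, they reached $O(\alpha\log\alpha)$ colors in the worst case, and $O(\alpha\min\{\log\alpha,\log\log\log n\})$ colors with amortization.

\paragraph{The Algorithms of Ghaffari and Grunau~\cite{GG24}} Given an orientation of outdegree at most $d=O(\alpha)$, these algorithms assign colors on demand and ensure that no uncolored vertex has more than $O(d)$ colored in-neighbors. To this end, a query sets off a cascade that collects a batch of endangered vertices, and the batch is colored using a degeneracy order. If a vertex joins the batch at a fixed threshold, the cascades are small in an amortized sense. For the worst-case bound, a vertex joins with a probability that grows with its number of processed incoming arcs. The proof takes a union bound over witness trees. Since the coin tosses are dependent, it bounds the probability of each tree by a backward induction over the execution, with several cases. We are not aware of a simpler proof in the literature.

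\subsection{Our Results}
We give a new proof of the main theorem of~\cite{GG24}.

\begin{theorem}\label{thm:main}
An implicit $O(\alpha)$-coloring can be maintained by a randomized algorithm whose worst-case update and query times are $\poly(\log n)$, against an oblivious adversary.
\end{theorem}

As in~\cite{GG24}, the guarantee holds with high probability. Precisely, the coloring is always proper and the update bound always holds. For any fixed constant $c$ and any given update, with probability at least $1-n^{-c}$, the bounds on the palette and the query time hold for all queries up to the next update.

Our proof needs no batches, degeneracy orders, or witness trees. Its coloring procedure is deterministic, so we also get the following.

\begin{theorem}\label{thm:det}
An implicit $O(\alpha)$-coloring can be maintained by a deterministic algorithm with worst-case update time $\poly(\log n)$ and worst-case query time $O(\alpha^2\log^2 n)$.
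\end{theorem}

The deterministic algorithm of~\cite{GG24} has a smaller query time, $O(\alpha)$, but only with amortization. The deterministic worst-case algorithm of~\cite{CNR23} uses $O(\alpha^2)$ colors. We make no attempt to optimize the polylogarithmic factors.

\section{Preliminaries}
Logarithms are to base two, and machine words have $\Theta(\log n)$ bits. The only outside result that we need is the dynamic orientation algorithm on which~\cite{CNR23,GG24} also rely.

\begin{theorem}[Chekuri, Christiansen, Holm, van der Hoog, Quanrud, Rotenberg, and Schwiegelshohn~\cite{CCH24}]\label{thm:orientation}
Under edge insertions and deletions, one can deterministically and explicitly maintain an orientation of maximum outdegree $O(\alpha)$, where $\alpha$ is the current arboricity, in $\poly(\log n)$ worst-case time per update.
\end{theorem}

Because the orientation is explicit, each update changes only $\poly(\log n)$ arcs. The orientation may contain directed cycles.

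\section{Our Algorithm}
Between two updates, the oriented graph is fixed. We start each such period with all vertices uncolored, and a color, once assigned, is kept until the next update. The first subsection below motivates our procedure, and the second states and analyzes it. The third removes the dependence of the query time on $\alpha$.

\subsection{An Intuitive Discussion}
If all outdegrees are at most $d$, greedy coloring uses $O(d)$ colors provided that each vertex is colored before it has more than $O(d)$ colored in-neighbors. The trouble is that coloring one endangered vertex can endanger $d$ others at once.

\paragraph{Paying in Advance} We let a vertex take a color only after it has paid one unit to each of its out-neighbors. The income of a vertex then bounds its number of colored in-neighbors. Whenever an uncolored vertex receives a payment, it immediately spends half of it on \emph{one} out-neighbor that it has not yet paid in full. After an income of $O(d)$ it has paid everyone and takes a color. Taking the color involves no payment, so it triggers nothing further.

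Payments therefore travel along a walk that never branches, and they halve at each step. After $O(\log n)$ steps the amount is below $1/n^2$, and we discard it. All the amounts discarded between two updates add up to less than one unit, so this does no harm.

\paragraph{Origin of the Ideas} Coloring on demand while limiting the number of colored in-neighbors is the framework of~\cite{GG24}. Our payments can be seen as a fractional version of the potential in their amortized analysis, for which they credit a similar potential in~\cite{CNR23}. Passing on geometrically decaying mass and ignoring tiny amounts is familiar from local PageRank computation~\cite{ACL06}. Serving out-neighbors a few at a time is reminiscent of the round-robin notifications in~\cite{SW20}.

\subsection{Deterministic Coloring with Worst-Case Query Time}
Let $H$ be a fixed oriented graph on $n$ vertices, given by its lists of out-neighbors.

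\paragraph{Algorithm} For each arc $(v,w)$ we record the total $p(v,w)$ paid along it, initially $0$. The arc is \emph{settled} if $p(v,w)\geq 1$. Each vertex $v$ has a list $F(v)$ of forbidden colors, initially empty.

\begin{framed}
\noindent $\Query(v)$: While $v$ is uncolored, call $\Pay(v,1)$. Return the color of $v$.

\medskip
\noindent $\Pay(v,x)$:
\begin{enumerate}
\item If $v$ is colored, do nothing.
\item Else, if $x<1/n^2$, do nothing. We say that $x$ is \emph{discarded}.
\item Else, if $v$ has an unsettled arc $(v,w)$, pick one, add $x$ to $p(v,w)$, and call $\Pay(w,x/2)$.
\item Else, color $v$ with the least positive integer that is neither in $F(v)$ nor the color of an out-neighbor of $v$. Append this color to $F(w)$ for each uncolored out-neighbor $w$.
\end{enumerate}
\end{framed}

Each total $p(v,w)$ has $O(\log n)$ bits. We keep the totals, colors, and lists in one balanced search tree, where a missing entry stands for the initial value. An access thus takes $O(\log n)$ time, and we can reset the whole state in constant time by starting over with an empty tree.

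\begin{lemma}\label{lem:core}
Suppose that all outdegrees in $H$ are at most $d$, where $d\geq 1$. For every sequence of queries, adjacent vertices receive different colors, all colors are at most $5d+3$, and each query takes $O(d^2\log^2 n)$ time.
\end{lemma}

\begin{proof}
While $v$ is uncolored, $F(v)$ holds one entry for each colored in-neighbor of $v$, namely its color. So Step~4 avoids the colors of all neighbors, and the coloring is proper.

\paragraph{Number of Colors} Call the nested sequence of calls started by one $\Pay(\cdot,1)$ a \emph{chain}. The first call of a chain either colors its vertex and ends the chain, or settles a previously unsettled arc. A chain discards at most once. Hence there are at most $\binom n2$ discards over all queries, and the discarded amounts sum to less than $1/2$.

Consider the moment at which a vertex $v$ gets its color. Every payment on an arc into $v$ was immediately followed by a call at $v$ with half the amount paid. The calls at $v$ so far are of three kinds.
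\begin{itemize}
\item Calls that executed Step~2. Their amounts sum to less than $1/2$.
\item Calls that executed Step~3. Their amounts sum to $\sum_w p(v,w)$. This is at most $2d$, because an arc is paid only while its total is below $1$, and no payment exceeds $1$.
\item The present call, whose amount is at most $1$.
\end{itemize}
Therefore
\begin{equation}\label{eq:income}
\sum_{u} p(u,v)\;<\;2\left(\tfrac12+2d+1\right)\;=\;4d+3 .
\end{equation}
A vertex reaches Step~4 only when all its outgoing arcs are settled, so each colored in-neighbor $u$ of $v$ has $p(u,v)\geq 1$. Thus $|F(v)|\leq 4d+2$. Counting also the out-neighbors, $v$ avoids at most $5d+2$ colors.

\paragraph{Query Time} Each chain of $\Query(v)$ settles a new arc out of $v$ or colors $v$, so there are at most $d+1$ chains. Amounts halve along a chain, so it has at most $2\log n+2$ calls. A call scans at most $d$ out-neighbors and, in Step~4, a list of at most $4d+2$ colors. This takes $O(d\log n)$ time.
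\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
On each update, apply Theorem~\ref{thm:orientation} and reset the state of the coloring procedure. Answer queries by running the procedure with $H$ the current oriented graph. Lemma~\ref{lem:core} applies with $d=O(\alpha)$.
\end{proof}

\subsection{Coloring with Polylogarithmic Query Time}
It remains to split the vertices at random into classes of logarithmic outdegree, each with its own palette. This standard reduction is also used in~\cite{CNR23,GG24}. We include a proof to keep the argument self-contained.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lceil\log n\rceil$. At the start, each vertex draws an independent uniform label from $\{0,1\}^L$. We maintain the orientation of Theorem~\ref{thm:orientation}, its maximum outdegree $D=O(\alpha)$ using a heap, and the out-neighbors of each vertex in a balanced search tree sorted by label. Each update also resets the coloring procedure. All of this takes $\poly(\log n)$ worst-case time per update.

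After an update, let $j\geq 0$ be the least integer with $D\leq 2^jL$; note that $j\leq L$. The \emph{class} of a vertex is given by the first $j$ bits of its label. Let $H$ consist of the arcs whose endpoints are in the same class. We need not build $H$: the out-neighbors of $v$ in $H$ form an interval of the search tree of $v$, and can be listed with $O(\log n)$ additional time. To answer a query at $v$, we run $\Query(v)$ on $H$ and report the pair (class of $v$, color of $v$). Adjacent vertices in different classes differ in the first coordinate. Those in the same class differ in the second, by Lemma~\ref{lem:core}.

Fix an update and an integer constant $C\geq 6$. The orientation algorithm is deterministic and the adversary is oblivious, so the orientation and $j$ are independent of the labels. Each out-neighbor of a vertex $v$ thus lands in the class of $v$ independently with probability $2^{-j}$. The probability that at least $CL$ of them do so is at most
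\[
\binom{D}{CL}2^{-jCL}\;\leq\;\left(\frac{eD}{2^jCL}\right)^{CL}\;\leq\;\left(\frac eC\right)^{CL}\;\leq\; n^{-C}.
\]
So with probability at least $1-n^{1-C}$, all outdegrees in $H$ are at most $CL$. In that event, Lemma~\ref{lem:core} bounds the time of every query until the next update by $O(\log^4 n)$. If $j=0$, the lemma bounds the palette by $5D+3=O(\alpha)$. If $j\geq 1$, then $2^jL<2D$ by the minimality of $j$, and the palette has size at most $2^j(5CL+3)=O(D)=O(\alpha)$.
\end{proof}

\paragraph{A Remark on the Constant} The following observation is not needed above. With smaller payments, Lemma~\ref{lem:core} gives $2d+1$ colors in $\poly(d\log n)$ query time. This palette is optimal in terms of $d$, since $K_{2d+1}$ has an orientation of outdegree $d$.

Let $\delta=1/(8d)$. Start each chain with the amount $\delta$, divide by $1+\delta$ instead of $2$ in Step~3, and discard amounts below $\delta/n^2$. At most $1/\delta$ chains begin with a payment on any given arc, so the discarded amounts still sum to less than $1/2$. Each arc collects less than $1+\delta$. The bound in~\eqref{eq:income} becomes
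\[
(1+\delta)\left(\tfrac12+(1+\delta)d+\delta\right)\;=\;d+\tfrac34+\tfrac{13}{8}\delta+\delta^2\;<\;d+1 .
\]
A vertex thus avoids at most $d$ colors of in-neighbors and $d$ colors of out-neighbors. A query consists of $O(d^2)$ chains of $O(d\log n)$ calls each, on rationals with $\poly(d\log n)$ bits.

\end{document}
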